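# The strong chaos law for dephased waves in nonlinear disordered chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the disordered nonlinear Schrödinger chain when the phases of its Anderson modes are randomized, which is the hypothesis that defines strong chaos. An additive noise, which may be smaller than any power of time, serves as a regularization. We prove that every wave packet spreads at least as fast as $m_2\sim\beta t^{1/2}$, in time average and up to logarithms, for all strengths of disorder and nonlinearity. We also prove that a thermal packet of width $R$ stays in place for a time $R^4/\beta^2$, up to logarithms, so the exponent cannot be raised. No closure or weak coupling approximation is made. Power law spreading survives if the dephasing rate tends to zero as a small power of time.

*Keywords:* Anderson localization, nonlinearity, strong chaos, dephasing, subdiffusion, entropy production

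## 1. Introduction

This paper derives the time scale of strong chaos from the equations of motion. We treat the case where i) the linear part is the one-dimensional Anderson model at arbitrary disorder, ii) the cubic term is kept exactly, and iii) the phases of the normal modes (NMs) are randomized from outside. Such dephasing transports nothing by itself, so the spreading is carried by the nonlinearity.

Three considerations lead to this problem. First, it is the setting of the original prediction. Flach [1] obtained $m_2\sim\beta t^{1/2}$ for strong chaos and $m_2\sim t^{1/3}$ for weak chaos. The first law rests on random NM phases and on two further assumptions: the cubic term acts as white noise, and the packet is flat. Skokos et al. [2] observed the exponent $1/2$ with imposed dephasing, and Laptyeva et al. [3] found it as a transient without dephasing. Effective noise and kinetic theories [4,5] develop this picture, but they also rely on closure assumptions.

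Second, the rigorous results on deterministic chains limit spreading and do not establish it. They cover long finite times [6,7], or a nonlinearity that decays in space [8]. De Roeck et al. [9] showed that the peak of a packet decays more slowly than any power of time when the coupling is purely quartic.

Third, the closest results on noisy chains concern thermal conductivities or weak coupling limits [10–12]. A packet surrounded by vacuum is far from any thermal state, and its transport coefficient tends to zero as it spreads.

To our knowledge, no power law of spreading has been proved for the cubic Anderson chain, with or without NM dephasing. We prove the strong chaos law as a lower bound for all initial states, and we determine the escape time of a thermal packet from both sides. We make no claim about the chain without dephasing.

The use of entropy production follows Guo, Papanicolaou and Varadhan [13], and its localization in space follows Fritz and collaborators [14,15]. The new steps are a diffusive bound on the entropy flux for noise that dissipates mainly through the phases, and a local equilibrium estimate that remains valid next to empty modes.

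## 2. Wave equations

The disordered discrete nonlinear Schrödinger equation reads

$$i\dot\psi_l=\epsilon_l\psi_l-\psi_{l+1}-\psi_{l-1}+\beta|\psi_l|^2\psi_l,\qquad l\in\mathbb Z. \tag{1}$$

The $\epsilon_l$ are independent and uniform on $[-W/2,W/2]$, with $W>0$, and $\beta>0$. The norm $S=\sum_l|\psi_l|^2$ is conserved.

Throughout, $C$ denotes an absolute constant. The letter $K$ denotes a constant that may depend on $W$, on the disorder realization, and on an upper bound $M$ for $\beta$ and the initial norm. Both may change from line to line.

## 3. Anderson localization

Let $A_{\nu,l}$ be the real orthonormal NMs of the linear problem, with frequencies $\lambda_\nu$. We need one result from localization theory [16]. For every $W>0$ the NMs almost surely form a basis, and the disorder average of $\sum_\nu|A_{\nu,l}A_{\nu,m}|$ decays exponentially in $|l-m|$. Summing this average against $(1+l^2)^{-1}e^{c|l-m|}$, with $c>0$ small, shows that almost surely

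$$\sum_\nu|A_{\nu,l}A_{\nu,m}|\le K(1+l^2)e^{-c|l-m|}\quad\text{for all } l,m. \tag{2}$$

We fix such a realization. Let $x_\nu$ be a site where $|A_{\nu,l}|$ is maximal, and put $\mathcal M_R=\{\nu:|x_\nu|\le R\}$.

Let $\eta$ be a small accuracy parameter and $\Lambda=\ln(1/\eta)$. Since $A_{\nu,l}^2\le|A_{\nu,l}A_{\nu,x_\nu}|$, there is a range $r=\lceil K\Lambda\rceil$ such that

$$\sum_{\nu:|x_\nu-l|>r}A_{\nu,l}^2\le\eta^{200},\qquad \sum_{l:|x_\nu-l|>r}A_{\nu,l}^2\le\eta^{200}. \tag{3}$$

These bounds hold for $|l|\le2\eta^{-1/10}$ and $|x_\nu|\le2\eta^{-1/10}$, respectively. By completeness, an interval of $j$ sites in $[-\eta^{-1/10},\eta^{-1/10}]$ then contains between $j-2r-1$ and $j+2r+1$ centers.

Put $\mathcal B_l=\{\nu:|x_\nu-l|\le r\}$ and

$$J_{\mu\nu}=\sum_{l:\ \mu,\nu\in\mathcal B_l}A_{\mu,l}^2A_{\nu,l}^2 .$$

Two different NMs form a *link* if $J_{\mu\nu}\ge r^{-4}$. Their centers are then at most $2r$ apart.

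**Lemma 1.** *Let $\eta$ be small and $2r\le R\le\eta^{-1/10}/2$. Any two NMs of $\mathcal M_R$ are joined by a path of links inside $\mathcal M_{2R}$.*

*Proof.* Let $\mathcal C$ be a connected component of the link graph on $\mathcal M_{2R}$, and let $P$ be the projector onto its NMs. For $|l|\le2R-r$, (3) and $|\mathcal B_l|\le5r$ give

$$\sum_{m\ne l}P_{lm}^2=P_{ll}(1-P_{ll})=\sum_{\mu\in\mathcal C,\ \nu\notin\mathcal C}A_{\mu,l}^2A_{\nu,l}^2\le26r^{-2}.$$

So $P_{ll}$ lies within $52r^{-2}$ of $0$ or $1$. Since $P$ commutes with the linear Hamiltonian,

$$P_{ll}-P_{l+1,l+1}=(\epsilon_{l+1}-\epsilon_l)P_{l,l+1}-P_{l,l+2}+P_{l-1,l+1}=O(1/r).$$

Hence the same alternative holds on the whole interval. Every $\nu\in\mathcal M_R$ has $A_{\nu,x_\nu}^2\ge1/(3r)$. Therefore $\mathcal C$ contains all of $\mathcal M_R$ or none of it. ∎

## 4. Adding nonlinearity and dephasing

### 4.1. The dephased equations

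Write $\psi_l=\sum_\nu A_{\nu,l}\phi_\nu$ and $\phi_\nu=\sqrt{n_\nu}\,e^{i\theta_\nu}$. Each NM carries an independent Poisson clock of rate $\gamma\in(0,1]$. When it rings, $\theta_\nu$ is replaced by a uniform random phase. Between these kicks,

$$d\phi_\nu=-i\Big(\lambda_\nu\phi_\nu+\beta\sum_lA_{\nu,l}|\psi_l|^2\psi_l\Big)dt+\eta\,\mathbf 1_{\{|x_\nu|\le\eta^{-1/10}\}}\,db_\nu . \tag{4}$$

The $b_\nu$ are independent standard planar Brownian motions. Without the last term, (4) is exactly (1). That term plays the part of a round-off error, and our bounds depend on it only through $\Lambda$.

A diagonal unitary change of variables removes the kicks. The drift is locally Lipschitz on $\ell^2$ and conserves the norm, so there is a unique global solution.

### 4.2. Measuring properties of wave packets

Fix a time horizon $2\le T\le\eta^{-1/10}$. The symbol $\mathbb E$ denotes expectation at fixed disorder, and a bar denotes the time average over $[0,T]$. We write $\langle Z\rangle=\overline{\mathbb EZ(\phi(t))}$.

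We use the second moment about the origin and the inverse participation number of a window,

$$m_2=\sum_l l^2|\psi_l|^2,\qquad Q(R)=\sum_{\nu\in\mathcal M_R}\langle n_\nu^2\rangle .$$

A *thermal packet* of width $R\ge\Lambda^2$ has independent centered complex Gaussian amplitudes on $\mathcal M_R$, with $\mathbb En_\nu=1/|\mathcal M_R|$. All other NMs are empty.

### 4.3. Laws of spreading

Define two lengths,

$$L_-=(\beta^2\gamma^5T)^{1/4},\qquad L_+=(\beta^2\gamma^{-3}T)^{1/4},$$

and assume $L_-\ge1$. At fixed $\gamma$ both are proportional to $(\beta^2T)^{1/4}$, the width predicted in [1].

**Theorem 1.** *For every initial state with $S\le M$, and for every thermal packet,*

$$Q(L_-)\le\frac{K\Lambda^C}{L_-},\qquad \sum_{\nu\in\mathcal M_R}\langle n_\nu\rangle\le K\Lambda^C\Big(\frac R{L_-}\Big)^{1/2}\quad(R\ge1). \tag{5}$$

**Theorem 2.** *For a thermal packet of width $R\le\sqrt T$ and all $t\le T$,*

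$$\sum_{\nu\in\mathcal M_R}\mathbb En_\nu(t)\ge1-K\Lambda^C\Big(\frac{L_+}R\Big)^{1/2}. \tag{6}$$

At fixed $\gamma$, a thermal packet therefore keeps almost all of its norm up to the time $R^4/(\beta^2\Lambda^{C'})$, for a suitable $C'$. On averaging up to the time $R^4\Lambda^{C'}/\beta^2$, it has lost almost all of it. In this precise sense,

$$T_{\rm escape}\approx\frac{R^4}{\beta^2},\qquad \frac{R^2}{T_{\rm escape}}\approx\beta^2n^2\quad\text{with } n\approx1/R .$$

This is the diffusion rate of strong chaos. Theorem 1 includes single site excitations at any $\beta$. Selftrapping [17] is absent because the kicks do not conserve the energy.

## 5. From entropy production to subdiffusion

Phase correlations produce entropy, and a window can hold only a limited amount of it. A density gradient, on the other hand, forces phase correlations. We turn these two statements into inequalities and then combine them.

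### 5.1. Conventions

The symbols $\lesssim$ and $\tilde O$ hide a factor $K\Lambda^C$. Errors of size $O(\eta)$ are called negligible; recall that $\eta\le T^{-10}$. We may assume that $T$ exceeds any prescribed $K\Lambda^C$, since otherwise both theorems are trivial. We put $\ell=30r\lceil\Lambda\rceil$ and identify $\mathbb C$ with $\mathbb R^2$.

The additive noise increases $\sqrt S$ by more than $x\ge1$ before time $T$ with probability at most $e^{-x^2/\eta}$. For a thermal packet, $S(0)>2+x$ has probability at most $e^{-c\Lambda^2(1+x)}$. Our test functions are bounded by fixed powers of $(1+S)/\eta$.

Up to negligible errors, pointwise estimates are therefore needed only on a ball $S\le K$. For the same reason we may cut off test functions smoothly in the norm of the NMs they involve. Such a cutoff does not depend on the phases.

Let

$$h_l=\frac\beta2\Big|\sum_{\nu\in\mathcal B_l}A_{\nu,l}\phi_\nu\Big|^4,\qquad X^l_\nu=-i\frac{\partial h_l}{\partial\bar\phi_\nu},\qquad X_\nu=-i\lambda_\nu\phi_\nu+\sum_lX_\nu^l .$$

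By (3), the drift in (4) equals $X_\nu+O(\eta^{90})$ for $\nu\in\mathcal M_T$. All gradients below are at most $\eta^{-22}$ in root mean square, so we may use $X$ as the drift. The generator is then

$$\mathcal L=X\cdot\nabla+\tfrac12\eta^2\Delta+\gamma\sum_\kappa(\Pi_\kappa-1),$$

where $\Pi_\kappa$ averages over $\theta_\kappa$. For bounded test functions, Dynkin's formula gives

$$|\langle\mathcal LZ\rangle|\le2\|Z\|_\infty/T+O(\eta). \tag{7}$$

### 5.2. Measuring phase coherence

We observe a window with a resolution that deteriorates rapidly at its edge. For an integer $a\in[\ell,T/2]$ and $\nu\in\mathcal M_{a+\ell}$, set

$$Y^a_\nu=\phi_\nu+\sigma_\nu\xi_\nu,\qquad \sigma_\nu=a^{-1}\eta^{20}\exp\big[(|x_\nu|-a)_+/r\big].$$

The $\xi_\nu$ are independent standard planar Gaussians. Let $\rho^a_t$ be the density of $Y^a(t)$, and define

$$\mathcal S_a=-\int\rho^a\ln\rho^a,\qquad p^a_\kappa=\big\|(1-\Pi_\kappa)\sqrt{\rho^a}\big\|_2^2,\qquad \mathcal D(a)=\sum_\kappa\overline{p^a_\kappa}.$$

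The number $2p^a_\kappa$ is the mean squared Hellinger distance between $\rho^a$ and its rotations in $\theta_\kappa$. For $a<a'$, the variable $Y^a$ arises from $Y^{a'}$ by adding Gaussian noise and discarding NMs. These operations commute with rotations and contract that distance. Hence $\mathcal D$ is nondecreasing.

Let $\Pi$ be a product of phase averages, and let $p$ bound the sum of the corresponding $\overline{p^a_\kappa}$. Suppose $Z=\tilde O(1)$ depends only on $\mathcal M_a$ and has Lipschitz constant at most $\eta^{-10}$. Then

$$|\langle Z-\Pi Z\rangle|\le2\sqrt{p\,\langle\Pi (Z^2)\rangle}+2p\|Z\|_\infty+O(\eta). \tag{8}$$

To see this, replace $\phi$ by $Y^a$, at negligible cost, and write $\sqrt\rho=\alpha+\alpha^\perp$ with $\alpha=\Pi\sqrt\rho$. The term $\alpha^2$ integrates to zero against $Z-\Pi Z$. The other two terms are bounded using Cauchy–Schwarz, $\overline{\|\alpha^\perp\|_2^2}\le p$ and $\alpha^2\le\Pi\rho$.

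### 5.3. The entropy balance of a window

**Lemma 2.** *Let $R$ be an integer with $4\ell\le R\le T/6$. For integers $a\in[R/2,2R]$ there are functions $\mathcal F_a(t)\ge0$ such that*

$$\dot{\mathcal S}_a\ge4\gamma\sum_\kappa p^a_\kappa-\mathcal F_a,\qquad \sum_a\overline{\mathcal F_a}\lesssim\beta\sqrt{\mathcal D(3R)Q(3R)}+T\eta . \tag{9}$$

*Proof.* We drop the index $a$. The density $\rho$ is a Gaussian convolution, so $|\ln\rho|$ grows at most quadratically and the following integrations by parts are legitimate. Smoothing commutes with the kicks, the linear flow and the additive noise. The linear flow preserves entropy. Thus

$$\dot{\mathcal S}=\gamma\sum_\kappa\int(\rho-\Pi_\kappa\rho)\ln\rho+\frac{\eta^2}2\sum_\nu\mathcal I_\nu-\sum_l\Phi_l+O(\eta),$$

where

$$\mathcal I_\nu=\mathbb E|\nabla_\nu\ln\rho(Y)|^2\le2/\sigma_\nu^2,\qquad \Phi_l=\mathbb E\big[X^l(\phi)\cdot\nabla\ln\rho(Y)\big].$$

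The inequality $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$ bounds the first sum below by $4\gamma\sum_\kappa p_\kappa$.

Let $\sigma(l)$ be the smoothing width at site $l$. On $\mathcal B_l$ the widths differ from $\sigma(l)$ by at most a factor $e$. There are three kinds of sites.

*Outer sites, $|l|>a+\ell-r$.* Here $\sigma(l)\ge\eta^{-9}$. The bound on $\mathcal I_\nu$ makes their total contribution negligible.

*Inner sites, $\sigma(l)\le\eta^{10}$.* Since $X^l$ has zero divergence, $\mathbb E[X^l(Y)\cdot\nabla\ln\rho(Y)]=0$. Subtracting this expression gives

$$|\Phi_l|\lesssim\eta^{10}\Big(\sum_{\nu\in\mathcal B_l}\mathcal I_\nu\Big)^{1/2}.$$

The sum over inner sites is absorbed by $\frac12\eta^2\sum\mathcal I_\nu$, with a negligible remainder.

*The remaining sites* form a layer inside $a\le|l|\le a+\ell$. Put $U=Y^{3R}$. Realize $Y$ by adding independent Gaussians of widths $\tilde\sigma_\nu>0$ to $U$ and discarding the extra NMs. On $\mathcal B_l$ the widths $\tilde\sigma_\nu$ are comparable to $\sigma(l)>\eta^{10}$, whereas $U-\phi$ has size at most $\eta^{20}$. So we may replace $X^l(\phi)$ by $X^l(U)$ in $\Phi_l$, with an error $\tilde O(\eta^{10})$.

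Let $U'$ be a second, conditionally independent sample of $U$ given $Y$. We have

$$\nabla_\nu\ln\rho(Y)=\tilde\sigma_\nu^{-2}\,\mathbb E[U'_\nu-Y_\nu\mid Y],\qquad \mathbb E[X^l_\nu(U)\cdot(U_\nu-Y_\nu)]=0.$$

Symmetrizing in $U$ and $U'$ gives $\Phi_l=-\frac12\mathbb EZ_l+\tilde O(\eta^{10})$, with

$$Z_l=\sum_{\nu\in\mathcal B_l}\tilde\sigma_\nu^{-2}\big(X^l_\nu(U)-X^l_\nu(U')\big)\cdot(U_\nu-U'_\nu).$$

The field $X^l$ is cubic, and both $U-Y$ and $U'-Y$ are Gaussian. Hence

$$\mathbb EZ_l^2\lesssim\beta^2\sum_{\nu\in\mathcal B_l}\mathbb En_\nu^2+\eta^{10}. \tag{10}$$

Let $\mathsf C$ be complex conjugation of the coordinates in $\mathcal B_l$, applied to $U$, $U'$ and $Y$ together. The NMs are real, so $X^l(\bar U)=-\overline{X^l(U)}$. Thus $Z_l$ is odd under $\mathsf C$.

Let $m(U,Y)$ be the joint density of $U$ and $Y$. The density of the triple is $\omega=m(U,Y)m(U',Y)/\rho(Y)$. The map $v\mapsto v\otimes v/\|v\|$ is $3$-Lipschitz on a Hilbert space. Apply this to $v=\sqrt{m(\cdot,Y)}$ for each $Y$, and use that smoothing commutes with $\mathsf C$. We get

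$$\|\sqrt\omega-\sqrt\omega\circ\mathsf C\|_2\le3\big\|\sqrt{\rho^{3R}}-\sqrt{\rho^{3R}}\circ\mathsf C\big\|_2\le6\Big(\sum_{\kappa\in\mathcal B_l}p^{3R}_\kappa\Big)^{1/2}.$$

The last step holds because a function independent of the phases in $\mathcal B_l$ is invariant under $\mathsf C$.

Oddness gives $|\mathbb EZ_l|\le\|\sqrt\omega-\sqrt\omega\circ\mathsf C\|_2(\mathbb EZ_l^2)^{1/2}$. With (10), and up to negligible errors,

$$|\Phi_l|\lesssim\beta\Big(\sum_{\kappa\in\mathcal B_l}p^{3R}_\kappa\Big)^{1/2}\Big(\sum_{\nu\in\mathcal B_l}\mathbb En_\nu^2\Big)^{1/2}.$$

Let $\mathcal F_a$ be the sum of these bounds over the layer, plus the negligible errors. Each site lies in the layer for at most $\ell+1$ values of $a$. Cauchy–Schwarz in space and time gives (9). ∎

Adding independent noise cannot lower entropy, and Gaussians maximize entropy at fixed variance. Therefore

$$\sum_\nu\ln(2\pi e\sigma_\nu^2)\le\mathcal S_a(t)\le\sum_\nu\ln\big[2\pi e\big(\sigma_\nu^2+\tfrac12\mathbb En_\nu(t)\big)\big]. \tag{11}$$

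The two sides differ by $\tilde O(R)$. Integrate (9) in time, average over $a\in[R,2R]$, and use the monotonicity of $\mathcal D$. This gives the first basic inequality,

$$\gamma\,\mathcal D(R)\lesssim\frac RT+\frac\beta R\sqrt{\mathcal D(3R)Q(3R)}. \tag{12}$$

### 5.4. Pair transfer and local equilibrium

Most four-wave couplings have no definite sign. The term $\phi_\mu^2\bar\phi_\nu^2$ is an exception, since its coefficient is $\beta J_{\mu\nu}/2$. Formally it gives $\sin(2\theta_\mu-2\theta_\nu)$ the mean drift $\beta J_{\mu\nu}(n_\mu-n_\nu)$. A density difference should therefore create phase coherence. The difficulty is that this observable is singular when an NM is empty.

Define

$$G(\kappa,\mu)=\langle n_\kappa n_\mu\rangle\quad(\kappa\ne\mu),\qquad G(\kappa,\kappa)=\tfrac12\langle n_\kappa^2\rangle .$$

This is the normalization familiar from the duality theory of the Brownian energy process [18]. It makes $G$ constant in thermal equilibrium.

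**Lemma 3.** *Let $R$ be as in Lemma 2, and let $\{\mu,\nu\}\subset\mathcal M_{2R}$ be a link. Put*

$$\mathcal E=\{\kappa:|x_\kappa-x_\mu|\le\ell\},\qquad s=T^{-1}+\Big(\sum_{\kappa\in\mathcal E}\overline{p^{3R}_\kappa}\Big)^{1/2}.$$

*Then*

$$\beta\sum_{\kappa\in\mathcal M_R}|G(\kappa,\mu)-G(\kappa,\nu)|\lesssim s. \tag{13}$$

*Proof.* The left side is bounded by $K$. We may therefore assume that $s$ is smaller than any prescribed $(K\Lambda^C)^{-1}$. Put

$$\Pi=\Pi_\mu\Pi_\nu,\qquad\delta=\eta\sqrt s,\qquad |w|_\delta=|w|+\delta.$$

We always use (8) with $a=3R$ and $p=s^2$.

*Step 1: short flights.* Let $z(\tau)$, $0\le\tau\le s$, be the motion of the NMs in $\mathcal E$ alone. It keeps the linear terms, the $h_l$ with $\mathcal B_l\subset\mathcal E$, and the additive noise, but it has no kicks. We cut off the quartic function in $h_l$ smoothly at large amplitudes, so that the first two derivatives of the vector field are $\tilde O(1)$ everywhere. Let $P_\tau$ be the semigroup of this motion.

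For smooth $Z(\phi_\mu,\phi_\nu)$ with $|\nabla Z|\le\eta^{-2}$, set $\tilde Z=\tau^{-1}\int_0^\tau P_{\tau'}Z\,d\tau'$. Then

$$\mathcal L\tilde Z=\frac{P_\tau Z-Z}\tau+\gamma\sum_{\kappa\in\mathcal E}(\Pi_\kappa-1)\tilde Z+O(\eta). \tag{14}$$

Indeed, the auxiliary drift differs from $X$ only within $2r$ of the ends of $\mathcal E$. Its Jacobian has range $2r$. In the Dyson series of the linearized flow, at least $14\Lambda$ factors are needed to get from there to $\mu$ or $\nu$. Each factor contributes $\tilde O(s)\le e^{-1}$, so the mismatch is negligible.

Fix $\kappa\in\{\mu,\nu\}$ and write the initial point as $(w,y)$, with $w=\phi_\kappa$. Let $f$ be the value of $z_\kappa(\tau)$ for the initial point $(0,y)$ and the same noise. Except with negligible probability, the noise displacement during the flight is at most $s$. Integrating the variational equation along the segment from $0$ to $w$ then gives

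$$z_\kappa(\tau)=w+f+\Xi,\qquad \Xi=\tau[X_\kappa(w,y)-X_\kappa(0,y)]+\tilde O(s^2|w|)=\tilde O(s|w|). \tag{15}$$

The quantity $f$ does not depend on $w$. Define

$$v=\frac{|f|^2}{|f|^2+|w|^2+\delta^2},$$

and let $V_\kappa(\tau)$ be the average of $v$ over the noise of the flight.

Call the flight *regular* if $|f|\le|w|_\delta/4$. Otherwise $v\ge1/17$. Suppose a function $F$ satisfies $|\nabla^jF(w)|\lesssim|w|_\delta^{-j}$ for $j=0,1,2$ and bounded $w$. Treating the two kinds of flight separately gives

$$|F(z_\kappa(\tau))-F(w)|\lesssim\sqrt v+s. \tag{16}$$

*Step 2: nearly empty modes are rare.* We claim that

$$\langle\Pi V_\kappa(\tau)\rangle\lesssim s^2\quad(\tau\le s),\qquad \Big\langle\frac{\delta^2}{n_\kappa+\delta^2}\Big\rangle\lesssim s^2. \tag{17}$$

Take $\Psi(w)=[1+\ln(1+|w|^2/\delta^2)]^2$. It satisfies the derivative bounds above, and $\Delta\Psi\ge8/(|w|^2+\delta^2)$. Since $\Psi$ is radial, averaging over the phase of $w$ is the same as averaging over the direction of $f$. Green's formula yields

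$$\Pi_\kappa[\Psi(w+f)-\Psi(w)]=\frac1{2\pi}\int_{|\zeta|<|f|}\Delta\Psi(w+\zeta)\ln\frac{|f|}{|\zeta|}\,d^2\zeta\ \ge\ v .$$

It remains to bound $E=\Psi(w+f+\Xi)-\Psi(w+f)$. For a regular flight,

$$E=\tau\nabla\Psi(w)\cdot[X_\kappa(w,y)-X_\kappa(0,y)]+\tilde O(s\sqrt v+s^2).$$

Both explicit terms have zero phase average. The first is a function of $|w|$ times the $\theta_\kappa$-derivative of the Hamiltonian. The second is odd in $w$.

For an irregular flight, $|E|\lesssim\min(1,s|w|/|w+f|)$. Its phase average is $\tilde O(s)$, because $|w+f|\ge|w||\sin(\arg w-\arg f)|$. This is less than $v/2$.

In both cases we obtain, for $Z=P_\tau\Psi-\Psi$,

$$\Pi Z\ge\tfrac12\Pi V_\kappa-\tilde O(s^2),\qquad Z^2\lesssim V_\kappa+s^2.$$

Equations (7), (8) and (14) give $|\langle Z\rangle|\lesssim\tau s\le s^2$. A second use of (8) gives

$$\langle\Pi V_\kappa\rangle\lesssim s^2+s\sqrt{\langle\Pi V_\kappa\rangle+s^2}.$$

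This proves the first claim in (17).

For the second claim take $\tau=s$ and reverse the sign of the Brownian path $b_\kappa$. This changes $f$ by $2\eta b_\kappa(s)+\tilde O(s\eta\sup|b_\kappa|)$. With probability bounded below, the change has modulus at least $2\delta$. The two values of $f$ have the same law, so $|f|\ge\delta$ with probability bounded below. Hence $\delta^2/(n_\kappa+\delta^2)\le CV_\kappa(s)$, and the second claim follows from the first.

*Step 3: drift of the pair phase.* Put

$$u(w)=\frac{w^2}{|w|^2+\delta^2},\qquad g=\operatorname{Im}\big[u(\phi_\mu)\overline{u(\phi_\nu)}\big].$$

The function $u$ obeys (16). Taylor's formula and (15) give

$$u(z_\kappa(s))-u(w)=\nabla u(w)\cdot\big\{f\mathbf 1_{\rm regular}+s[X_\kappa(w,y)-X_\kappa(0,y)]\big\}+\tilde O(v+s^2).$$

The gradient $\nabla u$ is odd in $w$. The terms with $f$ and $X_\kappa(0,y)$ therefore vanish under $\Pi_\kappa$. The product of the increments of the two factors of $g$ is bounded by (16). We obtain

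$$\Pi(P_sg-g)=s\,\Pi(X\cdot\nabla g)+\tilde O(s^2+\Pi V_\mu+\Pi V_\nu),$$

$$|P_\tau g-g|^2\lesssim s^2+V_\mu(\tau)+V_\nu(\tau). \tag{18}$$

Let $\Theta=\sum_{\kappa\in\mathcal M_R}c_\kappa n_\kappa$ with arbitrary $|c_\kappa|\le1$. The kicks do not change $\Theta$, and

$$|X\cdot\nabla\Theta|\le K\sum_l\Big(\sum_{\kappa\in\mathcal B_l}n_\kappa\Big)^2\lesssim1.$$

Apply (7) to $\Theta\tilde g$, with $\tau=s$. The kick terms are $\tilde O(s)$ by (8). The additional Itô terms are $\tilde O(\eta^2T+\eta^2/\delta)=\tilde O(s)$. Thus

$$\big\langle s^{-1}\Theta(P_sg-g)+\tilde g\,X\cdot\nabla\Theta\big\rangle=\tilde O(s).$$

By (8), (17) and (18), inserting $\Pi$ in the first term costs $\tilde O(s)$. The same estimates give $\langle|\tilde g-g|\rangle\lesssim s$. So we may replace $\tilde g$ by $g$ in the second term and insert $\Pi$ there too. With (18) we arrive at

$$\big\langle\Pi[X\cdot\nabla(\Theta g)]\big\rangle=\tilde O(s). \tag{19}$$

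*Step 4: evaluation.* Write $\Theta g=\Gamma\sin\vartheta$, where

$$\vartheta=2\theta_\mu-2\theta_\nu,\qquad \Gamma=\Theta\,\frac{n_\mu}{n_\mu+\delta^2}\,\frac{n_\nu}{n_\nu+\delta^2}.$$

Under $\Pi$, only the harmonic $\pm(2,-2)$ of the Hamiltonian $H$ in $(\theta_\mu,\theta_\nu)$ contributes. It equals $\beta J_{\mu\nu}n_\mu n_\nu\cos\vartheta$ and involves no other NM. Hamilton's equations $\dot n=\partial_\theta H$, $\dot\theta=-\partial_nH$ give

$$\Pi[X\cdot\nabla(\Theta g)]=-\beta J_{\mu\nu}(\partial_{n_\mu}-\partial_{n_\nu})(n_\mu n_\nu\Gamma).$$

By the second bound in (17), we may replace $\Gamma$ by $\Theta$ in the average. Finally,

$$\big\langle(\partial_{n_\mu}-\partial_{n_\nu})(n_\mu n_\nu\Theta)\big\rangle=\sum_\kappa c_\kappa d_\kappa\,[G(\kappa,\nu)-G(\kappa,\mu)],$$

where $d_\kappa=2$ for $\kappa\in\{\mu,\nu\}$ and $d_\kappa=1$ otherwise. Choose $c_\kappa$ to be the sign of the bracket. Since $J_{\mu\nu}\ge r^{-4}$, (19) gives (13). ∎

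### 5.5. Closing the estimates

The window $\mathcal M_R$ contains at least $R$ NMs. One of them, $\mu_0$, has $\langle n_{\mu_0}\rangle\le K/R$, and hence $\sum_\kappa G(\kappa,\mu_0)\le K/R$. By Lemma 1, every $\kappa\in\mathcal M_R$ satisfies

$$G(\kappa,\kappa)\le G(\kappa,\mu_0)+\sum_{\text{links }\{\mu,\nu\}\subset\mathcal M_{2R}}|G(\kappa,\mu)-G(\kappa,\nu)|.$$

Sum over $\kappa$ and use Lemma 3. There are $\tilde O(R)$ links, and each NM belongs to $\tilde O(1)$ of the sets $\mathcal E$. Cauchy–Schwarz gives the second basic inequality,

$$Q(R)\lesssim\frac1R+\frac R{\beta T}+\frac1\beta\sqrt{R\,\mathcal D(3R)}. \tag{20}$$

It plays the role of the interaction Morawetz estimate for dispersive waves [19].

Put $y(R)=1+\gamma T\mathcal D(R)/R$ and suppose $R\ge\max(L_+,4\ell)$. The first two terms of (20) are then at most $R/(\beta\sqrt{\gamma T})$. So

$$Q(R)\lesssim\frac{R}{\beta\sqrt{\gamma T}}\sqrt{y(3R)}.$$

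Insert this in (12), and note that $y(3R)\le3y(9R)$. The result is

$$y(R)\lesssim1+\frac{L_+}R\,y(9R)^{3/4}\lesssim y(9R)^{3/4}.$$

Since $p_\kappa\le1$, we always have $y\le KT$. Iterate the last inequality $\lceil4\ln\ln T\rceil$ times. The radius grows only by a power of $\ln T$, and the a priori bound is reduced to a constant. The logarithmic prefactors accumulate with total exponent at most $\sum_j(3/4)^j=4$. We conclude that

$$\mathcal D(R)\lesssim\frac R{\gamma T},\qquad Q(R)\lesssim\frac R{\beta\sqrt{\gamma T}}\qquad\text{for }\max(L_+,4\ell)\le R\le3\sqrt T. \tag{21}$$

### 5.6. Spreading and persistence

*Proof of Theorem 1.* If $L_-<4\ell$, the statement is trivial. Otherwise $4\ell\le L_-\le L_+$. The assumption $L_-\ge1$ implies $L_+\le(\beta^2T)^{2/5}$, so (21) applies at $R=\lceil L_+\rceil$. Hence

$$Q(L_-)\le Q(\lceil L_+\rceil)\lesssim\frac{L_+}{\beta\sqrt{\gamma T}}=\frac1{L_-}.$$

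For $R\le L_-$, the second bound in (5) follows by Cauchy–Schwarz and $|\mathcal M_R|\lesssim R$. For $R>L_-$ it follows from the bound on the total norm. ∎

*Proof of Theorem 2.* The argument is a microscopic version of Moser's estimate for the logarithm of a positive solution of a parabolic equation [20]. We may take $R$ to be an integer with $R\ge K\Lambda^CL_+$, since otherwise (6) is trivial.

Put $h=\lceil\sqrt{RL_+}\rceil$, so that $\ell\le h\le R/4$, and let $N=|\mathcal M_R|$. Equations (9) and (21) give

$$T\sum_a\overline{\mathcal F_a}\lesssim RL_+\le h^2.$$

Some $a\in[R-2h,R-h]$ therefore satisfies $\mathcal S_a(t)\ge\mathcal S_a(0)-\tilde O(h)$ for all $t\le T$.

The observed window lies inside the initial packet. So the upper bound in (11) is an equality at $t=0$, and

$$\sum_{\nu\in\mathcal M_{a+\ell}}\ln\frac{2\sigma_\nu^2+\mathbb En_\nu(t)}{2\sigma_\nu^2+1/N}\ge-\tilde O(h).$$

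The NMs outside $\mathcal M_a$ contribute at most $K\ell\ln(KN)\lesssim1$. On $\mathcal M_a$ the widths are all equal, with $2\sigma_\nu^2\le1/N$. There the inequality $\ln x\le x-1$ gives

$$\sum_{\nu\in\mathcal M_a}\big(\mathbb En_\nu(t)-1/N\big)\ge-\tilde O(h/N).$$

Since $|\mathcal M_a|\ge N-Kh$ and $N\ge R$, this is (6). ∎

## 6. Generalizations

The proofs use the potential only through its boundedness and (2). The sign of $\beta$ plays no role.

We can also treat all times at once, and let the dephasing fade. Fix $0<\eta_0\le1/2$, $0<\gamma_0\le1$ and $0\le\alpha<1/5$. Use no noise for $t<1$, and during $2^k\le t<2^{k+1}$ use

$$\eta=\eta_0e^{-k^2},\qquad\gamma=\gamma_02^{-\alpha k}.$$

The additive noise now decays faster than any power of time. For $\beta=0$ it adds only a bounded amount to $\mathbb Em_2$, so the linear chain remains localized.

**Corollary.** *For almost every disorder realization, every $\beta>0$ and every initial state in $\ell^2$, the following holds with probability one. The norm converges to a limit $S_\infty$, and for all sufficiently large $t$,*

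$$\frac1t\int_0^tm_2(t')\,dt'\ \ge\ S_\infty\,\frac{t^{(1-5\alpha)/2}}{(\ln t)^{C}}. \tag{22}$$

*Moreover, $\mathbb E|S_\infty-S(0)|\le K\eta_0$.*

*Proof.* By Itô's formula, $S(t)-S(0)$ is the sum of a deterministic drift of total size at most $K\eta_0^2$ and a martingale of variance at most $K\eta_0^2$. This proves the statements about $S_\infty$.

Fix $M$ and apply Theorem 1 on $[2^k,2^{k+1}]$, conditionally on a state with $S(2^k)\le M$. Here $T=2^k$ and $\Lambda=k^2+O(1)$. Choose $R_k=L_-/(k^4\Lambda^{2C})$, with $C$ from (5). The expected time averaged norm in $\mathcal M_{R_k}$ is then at most $Kk^{-2}$.

These bounds are summable. So the time averaged norm in $\mathcal M_{R_k}$ tends to zero almost surely on the event $\sup_tS\le M$. Letting $M\to\infty$ removes this restriction. By (2), the same convergence holds for the norm on the sites $|l|\le R_k/2$.

The average of $m_2$ over the $k$th interval is therefore at least $(S_\infty-o(1))R_k^2/4$. The last complete interval before $t$ covers at least a quarter of $[0,t]$. This gives (22), after enlarging $C$. ∎

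For $\alpha=0$, (22) is the strong chaos law $t^{1/2}$ as an almost sure lower bound.

## 7. Discussion and conclusions

The derivation of the strong chaos law in [1] assumes random phases, a white noise forcing and a flat packet. We have shown that random phases, together with an arbitrarily weak regularization, suffice to fix its time scale. Every packet leaves a window of size $R$ within a time $R^4/\beta^2$, and a thermal packet needs that long, both up to logarithms. This holds for all strengths of disorder and nonlinearity. The estimates never divide by a combination of eigenfrequencies, so no resonance statistics enter.

Several questions remain open.

- Theorem 2 controls a thermal packet only until it first escapes. We have not proved $m_2\le t^{1/2+o(1)}$ for all times, because we cannot exclude that dense spots form later and run ahead of the packet. For the same reason, (22) concerns the moment about the origin and not about the center of the packet.
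- The additive noise is used at the inner sites in Lemma 2 and for empty modes in Lemma 3. We expect that it can be removed, but we have not shown this.
- The powers of $\gamma$ in $L_\pm$ do not match, so the case of slow dephasing is not settled.
- Higher lattice dimensions and other nonlinearity powers are not treated.

Finally, the dephasing is imposed here. Whether the deterministic chain generates enough of it, and for how long, is the remaining content of the weak chaos conjecture.

## References

[1] S. Flach, Spreading of waves in nonlinear disordered media, Chem. Phys. 375 (2010) 548; arXiv:1001.2673.

[2] Ch. Skokos, D. O. Krimer, S. Komineas, S. Flach, Phys. Rev. E 79 (2009) 056211; arXiv:0901.4418.

[3] T. V. Laptyeva, J. D. Bodyfelt, D. O. Krimer, Ch. Skokos, S. Flach, EPL 91 (2010) 30001; arXiv:1005.0485.

[4] E. Michaely, S. Fishman, Phys. Rev. E 85 (2012) 046218; arXiv:1108.5867.

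[5] D. M. Basko, Phys. Rev. E 89 (2014) 022921; arXiv:1312.1351.

[6] W.-M. Wang, Z. Zhang, J. Stat. Phys. 134 (2009) 953; arXiv:0805.3520.

[7] L. Mi, Y. Sun, P. Wang, J. Zhao, Super power-law long time dynamical localization for nonlinear disordered Schrödinger equation, arXiv:2612.26818.

[8] J. Bourgain, W.-M. Wang, Diffusion bound for a nonlinear Schrödinger equation, Ann. of Math. Stud. 163 (2007) 21.

[9] W. De Roeck, L. Giacomin, A. Hannani, F. Huveneers, Sub-power law decay of the wave packet maximum in disordered anharmonic chains, arXiv:2502.02344.

[10] C. Bernardin, F. Huveneers, Probab. Theory Relat. Fields 157 (2013) 301; arXiv:1111.6383.

[11] C. Liverani, S. Olla, J. Amer. Math. Soc. 25 (2012) 555.

[12] C. Bernardin, F. Huveneers, J. L. Lebowitz, C. Liverani, S. Olla, Commun. Math. Phys. 334 (2015) 1377; arXiv:1311.7384.

[13] M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan, Commun. Math. Phys. 118 (1988) 31.

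[14] J. Fritz, Commun. Math. Phys. 133 (1990) 331.

[15] J. Fritz, T. Funaki, J. L. Lebowitz, Probab. Theory Relat. Fields 99 (1994) 211.

[16] H. Kunz, B. Souillard, Commun. Math. Phys. 78 (1980) 201.

[17] G. Kopidakis, S. Komineas, S. Flach, S. Aubry, Phys. Rev. Lett. 100 (2008) 084103.

[18] C. Giardinà, J. Kurchan, F. Redig, K. Vafayi, J. Stat. Phys. 135 (2009) 25.

[19] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Comm. Pure Appl. Math. 57 (2004) 987.

[20] J. Moser, Comm. Pure Appl. Math. 17 (1964) 101.
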